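\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\eins}{\mathbf{1}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ddiv}{div}

\title[Assignment Flows and the Square Root of Mean Curvature]{Continuous-Domain Assignment Flows Move Interfaces by the Square Root of Mean Curvature}
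\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The continuous-domain assignment flow is the Fisher-Rao gradient flow of the labeling functional $\int|DS|^2-\alpha|S|^2$ for fields $S$ with values in the probability simplex. We prove that this degenerate parabolic system has a unique global solution, for any number of labels and in any dimension, and we derive its interface law as $\alpha\to\infty$. Label boundaries move on the time scale $t=\exp(s\alpha^{3/4})$, with speed $\sqrt{\pi|H|}$ in the variable $s$, where $H$ is the mean curvature. Precisely, the flow converges to a pure label everywhere outside the level-set evolution of the initial decision boundary. This holds for all continuous data and for all $s>0$, through singularities. It determines the limit completely for generic data without triple junctions, and in particular for generic binary data. The main tool is an entropy inequality that gives each label an approximate scalar comparison principle.
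\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Data labeling is the task of selecting one of finitely many labels at every point of a domain, based on the data at that point and on the decisions made nearby. The \textit{assignment flow} of \cite{APSS17} does this on a graph by means of a smooth dynamical system. Each vertex carries a probability vector that follows a replicator equation, and these equations are coupled by averaging. On a finite graph the outcome is well understood. For suitable weights and almost all data, the flow converges to an integral labeling, and this labeling is stable \cite{ZZS22}.

Savarino and Schn\"orr \cite{SS21} showed that the assignment flow $W$ is steered by a Riemannian gradient flow $S$. From its potential they obtained the functional
\begin{equation}\label{eq:E}
E_\alpha(S)=\int_{\mc M}|DS|^2-\alpha|S|^2\,dx,\qquad\alpha>0,
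\end{equation}
for simplex-valued fields $S$, and they proposed its gradient flow as the \textit{continuous-domain assignment flow}. With the Fisher-Rao metric and the replicator matrix $R_p=\Diag(p)-pp^\top$, this is the system
\begin{equation}\label{eq:AF}
\partial_tS=R_S\big(S+\alpha^{-1}\Delta S\big),\qquad\partial_tW=R_WS .
\end{equation}
The analysis in \cite{SS21} concerns minimizers of \eqref{eq:E}. The stationary equation is derived formally, and the passage to sharp partitions, suggested by the analogy with phase-field models, is posed as an open problem. To our knowledge, it has remained unknown whether \eqref{eq:AF} has global solutions and what it does to a partition. Existence is also left open for the related sigma flow \cite{CBP24}. The difficulty is that \eqref{eq:AF} is a cross-diffusion system whose diffusion matrix $R_S$ degenerates exactly at the labelings it is designed to approach.

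Phase-field theory suggests that the answer should be mean curvature flow. Functionals of this type approximate the interface area \cite{Bal90}, and the Allen-Cahn equation converges to motion by mean curvature \cite{ESS92}. For two labels, so does the \textit{Euclidean} gradient flow of \eqref{eq:E} under the simplex constraint \cite{CE94,NV95}. Nondegenerate nonlinear diffusion only changes the constant in this law \cite{EFH21}. Mean curvature flow also arises from best-response dynamics of spatial coordination games \cite{MB26} and, by a recent result, from a specially designed Allen-Cahn system with many phases \cite{LT26}. Powers of the curvature are familiar in image analysis \cite{AGLM93} and were derived formally for a time-fractional Allen-Cahn equation \cite{DNV24}. Other replicator equations with nonlocal or Laplacian payoffs are studied in \cite{HKR13,KLW17}.

\vspace{0.25cm}
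\textbf{Contribution and Organization.} We show that the Fisher-Rao geometry leads to a different time scale and to a different law. Section \ref{sec:prelim} fixes the notation and states the results we quote. In Section \ref{sec:fixed} we prove that \eqref{eq:AF} is globally well posed for any number of labels (Theorem \ref{thm:wp}), and that its limit states satisfy the stationary equation of \cite{SS21} (Proposition \ref{prop:limit}).

Section \ref{sec:sharp} contains the main result, Theorem \ref{thm:main}. Take any continuous initial field. Let the set on which label $j$ is initially the most likely one evolve, in the level-set sense, with outer normal velocity
\begin{equation}\label{eq:law}
v_n=-\sgn(H)\sqrt{\pi|H|},
\end{equation}
where $H$ is the sum of the principal curvatures, positive for balls. Then for every $s>0$, both $W$ and $S$, evaluated at time
\begin{equation}\label{eq:time}
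t=\exp\big(s\,\alpha^{3/4}\big),
\end{equation}
converge to the pure label $j$ on the evolved set as $\alpha\to\infty$. No smoothness of the interfaces, preparation of the data or convergence of energies is assumed. For generic data without triple junctions, the evolved sets fill the domain up to a null set (Corollary \ref{cor:generic}). For example, a planar disc of radius $r$ loses its label at a time $T_\alpha$ with $\log T_\alpha\sim\frac{2}{3\sqrt\pi}(r\sqrt\alpha)^{3/2}$ (Corollary \ref{cor:ball}). If junctions are present, the theorem still holds and every smooth piece of a limit interface obeys \eqref{eq:law} (Corollary \ref{cor:smooth}), but we do not derive an angle condition at the junctions. Section \ref{sec:conclusion} lists open problems.

Three ideas are borrowed. We study time averages in logarithmic time, as is done for replicator ODEs in \cite{HSV09}. Our barriers are perturbed sine profiles, as for the double obstacle problem \cite{CE94,NV95}. The step from smooth fronts to level-set solutions follows the pattern of \cite{ESS92,BS98}. The new ingredients are the entropy inequality of Lemma \ref{lem:entropy}, the resulting comparison principle for a single label (Lemma \ref{lem:comparison}), and the balance in Lemma \ref{lem:profile} that produces \eqref{eq:law}.

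%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}
We fix the number of labels $c\ge2$ and the dimension $d\ge2$. The indices $j,k\in[c]=\{1,\dots,c\}$ refer to labels, $e_1,\dots,e_c$ is the standard basis of $\R^c$, and $\eins=(1,\dots,1)^\top$. The functions $e^v$ and $\log v$ act componentwise, and $a_\pm=\max\{\pm a,0\}$. The probability simplex is $\Delta_c$, while $\Delta$ without subscript is the Laplacian.

The domain is the torus $\mc M=\R^d/\mathbb Z^d$. Functions on $\mc M$ are identified with periodic functions on $\R^d$, and $B_r(x)$ denotes open balls in $\R^d$. By even reflection, this setting includes a cube with Neumann boundary conditions. The parabolic boundary of a cylinder $Q=B\times(t_1,t_2)$ is $\partial_pQ=(\ol B\times\{t_1\})\cup(\partial B\times[t_1,t_2])$.

We use the weight
\begin{equation}\label{eq:omega}
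\omega(y)=e^{-m(y)},\qquad m(y)=(d^2+|y|^2)^{1/2}.
\end{equation}
Since $|\nabla m|\le1$ and $0\le\Delta m\le1$, we have
\begin{equation}\label{eq:omega-prop}
|\nabla\omega|\le\omega,\qquad\Delta\omega+\omega\ge0,\qquad\Delta e^m\le2e^m .
\end{equation}

\subsection{Assignment Manifold and Flow}
Let $\mc S=\{p\in\Delta_c\colon p>0\}$, let $T_0=\{v\in\R^c\colon\la\eins,v\ra=0\}$, and let $\Pi_0$ be the orthogonal projection onto $T_0$. The Fisher-Rao gradient of a function on $\mc S$ is $R_p$ applied to its Euclidean gradient \cite{APSS17}. So the first equation of \eqref{eq:AF} is the gradient flow of $E_\alpha/(2\alpha)$. The second equation recovers the assignment flow from the $S$-flow, as in \cite[Sec.~3.2]{SS21}. The initial conditions are
\begin{equation}\label{eq:initial}
S(\cdot,0)=S_0,\qquad W(\cdot,0)=\eins/c,
\end{equation}
where the $\mc S$-valued field $S_0$ encodes the data.

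The map
\begin{equation}
\sigma\colon\R^c\to\mc S,\qquad\sigma(v)=\frac{e^v}{\la\eins,e^v\ra},
\end{equation}
has the symmetric Jacobian $R_{\sigma(v)}$, and $0\le R_{\sigma(v)}\le I$. Hence $\sigma(v)-\sigma(v')=\bar R\,(v-v')$ for a symmetric matrix $0\le\bar R\le I$, and therefore
\begin{equation}\label{eq:coco}
|\sigma(v)-\sigma(v')|^2\le\la\sigma(v)-\sigma(v'),v-v'\ra .
\end{equation}

\subsection{Parabolic Equations}

\subsubsection{Maximum Principles}
$W^{2,1}_p(Q)$ denotes the space of functions with two space derivatives and one time derivative in $L^p(Q)$. We need the following case of the Aleksandrov-Bakelman-Pucci-Krylov estimate.

\begin{theorem}[{\cite{Tso85}, \cite[Thm.~7.1]{Lie96}}]\label{thm:ABP}
Let $Q=B_R\times(t_1,t_2)$, and let $z\in W^{2,1}_{d+1}(Q)\cap C(\ol Q)$ satisfy $z\le0$ on $\partial_pQ$. Suppose that $\partial_tz-a\Delta z+\beta z\le g$ a.e., with bounded measurable coefficients $a\ge a_0>0$ and $\beta\ge0$. Then
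\begin{equation}
\sup_Qz\le C(d)\,(R/a_0)^{\frac d{d+1}}\,\|g\|_{L^{d+1}(Q)} .
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:MP}
Let $z\in W^{2,1}_{d+1}(Q)\cap C(\ol Q)$ satisfy $z\le0$ on $\partial_pQ$ and $\partial_tz\le a(\Delta z+z)$ a.e., with measurable $0\le a\le1$. Then $z\le0$ in $Q$.
\end{lemma}
\begin{proof}
For $\eta>0$, the function $\tilde z=e^{-t}z$ satisfies $\partial_t\tilde z-(a+\eta)\Delta\tilde z+(1-a)\tilde z\le\eta|\Delta\tilde z|$. Theorem \ref{thm:ABP} gives $\sup\tilde z\le C\eta^{1/(d+1)}$. Let $\eta\to0$.
\end{proof}

\subsubsection{Generalized Motion by Curvature}
Set $f(r)=\sgn(r)\sqrt{\pi|r|}$. The level-set equation of \eqref{eq:law} is
\begin{equation}\label{eq:LS}
\partial_s\psi=F(\nabla\psi,D^2\psi):=|\nabla\psi|\,f\Big(\ddiv\frac{\nabla\psi}{|\nabla\psi|}\Big)\qquad\text{on }\mc M\times(0,\infty).
\end{equation}
Since $|F(p,X)|\le C\sqrt{|p||X|}$, setting $F(0,X)=0$ makes $F$ continuous. It is degenerate elliptic and geometric, and $F(-p,-X)=-F(p,X)$. A lower semicontinuous function $\chi$ is a viscosity supersolution if $\partial_s\varphi\ge F(\nabla\varphi,D^2\varphi)$ at every local minimum of $\chi-\varphi$ with $s>0$, for every smooth $\varphi$. Subsolutions and solutions are defined accordingly.

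\begin{theorem}[{\cite{CGG91}, \cite[Ch.~2--4]{Gig06}}]\label{thm:LS}
Every $\psi_0\in C(\mc M)$ is the initial value of a unique continuous viscosity solution $\psi$ of \eqref{eq:LS}. Moreover:
\begin{enumerate}[(a)]
\item If $\chi$ is a bounded supersolution that is lower semicontinuous on $\mc M\times[0,\infty)$, and $\psi_0\le\chi(\cdot,0)$, then $\psi\le\chi$.
\item $\vartheta\circ\psi$ is a solution for every continuous $\vartheta\colon\R\to\R$. Locally uniform limits of solutions are solutions.
\item The set $\{\psi>0\}$ depends only on $\{\psi_0>0\}$, and $\{\psi=0\}$ depends only on $\{\psi_0=0\}$.
\end{enumerate}
\end{theorem}

If $K=\{\psi_0=0\}$, we call $K^*=\{\psi=0\}\subset\mc M\times[0,\infty)$ the \textit{level-set evolution} of the closed set $K$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Integrated Representation of the Assignment Flow}\label{sec:fixed}

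In this section $\alpha$ is fixed. We rewrite \eqref{eq:AF} as one equation for the time integral of $S$, derive an entropy inequality (Section \ref{sec:entropy}), prove well-posedness (Section \ref{sec:wp}) and describe the limit states (Section \ref{sec:limit}). Set
\begin{equation}
\veps=\alpha^{-1/2},\qquad L=I+\veps^2\Delta,\qquad V_0=\Pi_0\log S_0,\qquad M=\max_j\|V_{0,j}\|_{L^\infty}.
\end{equation}
For a smooth curve $p(t)$ in $\mc S$, the equation $\dot p=R_pX$ is equivalent to $\frac d{dt}\Pi_0\log p=\Pi_0X$. For smooth fields and $U=\int_0^tS\,dt'$, the system \eqref{eq:AF}, \eqref{eq:initial} is therefore equivalent to
\begin{subequations}\label{eq:U}
\begin{align}
\partial_tU&=\sigma(V),\qquad V=V_0+LU,\qquad U(\cdot,0)=0,\label{eq:U-a}\\
S&=\sigma(V),\qquad W=\sigma(U).
\end{align}
\end{subequations}

\begin{definition}\label{def:solution}
A \textit{solution} of the assignment flow is a function $U\colon\R^d\times[0,\infty)\to\R^c$ that is Lipschitz in $t$, satisfies $\sup_{t\le T}\sup_{x}\|U(\cdot,t)\|_{H^2(B_1(x))}<\infty$ for all $T$, and fulfills \eqref{eq:U-a} a.e.
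\end{definition}

Every solution satisfies $0\le U_j\le t$ and $\la\eins,U\ra=\la\eins,V\ra=t$. In particular $\max_kV_k\ge t/c$, so that
\begin{equation}\label{eq:S-upper}
S_j\le e^{V_j-t/c}.
\end{equation}
The substitution $x=\veps y$ reduces \eqref{eq:U} to the case $\veps=1$ on $\R^d$ without changing $M$. We assume $\veps=1$ in Sections \ref{sec:entropy} and \ref{sec:wp}, where constants depend only on $c,d,M$ and the indicated exponent.

\subsection{An Entropy Inequality}\label{sec:entropy}
The quantities that we control are
\begin{equation}
\Psi(V)=\sum_{j\in[c]}e^{-V_j},\qquad\ell=\max\{0,-V_1,\dots,-V_c\}.
\end{equation}
We have $e^\ell\le1+\Psi(V)$. Because $\la\eins,V\ra=t$, we also have
\begin{equation}\label{eq:V-bounds}
-\ell\le V_j\le t+c\ell .
\end{equation}

For $\eta>0$, the resolvent $J_\eta=(I-\eta\Delta)^{-1}$ is the convolution with an even probability density. The operator
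\begin{equation}
L_\eta=I+\Delta J_\eta=I+\eta^{-1}(J_\eta-I)
\end{equation}
is bounded on $L^\infty(\R^d)$, and $L_\eta1=1$. Thus the regularized problem
\begin{equation}\label{eq:reg}
\partial_tU^\eta=S^\eta:=\sigma(V^\eta),\qquad V^\eta=V_0+L_\eta U^\eta,\qquad U^\eta(\cdot,0)=0
\end{equation}
is an ODE in $L^\infty(\R^d;\R^c)$ with globally Lipschitz right-hand side. Its solution satisfies $0\le U^\eta_j\le t$ and $\la\eins,V^\eta\ra=t$.

\begin{lemma}\label{lem:entropy}
For every $y_0\in\R^d$, the function $t\mapsto\int\omega(y-y_0)\,\Psi(V^\eta(y,t))\,dy$ is nonincreasing.
\end{lemma}
\begin{proof}
We take $y_0=0$, drop the superscript $\eta$, and put $\Sigma=\la\eins,e^V\ra$. For any $y,y'$, the components of $V(y')-V(y)$ sum to zero. The inequality of arithmetic and geometric means gives
\begin{equation}
\sum_je^{-V_j(y)}S_j(y')=\frac1{\Sigma(y')}\sum_je^{V_j(y')-V_j(y)}\ge\frac c{\Sigma(y')},
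\end{equation}
with equality for $y'=y$. Now $L_\eta$ is a multiple of the identity plus an integral operator with nonnegative kernel, and $\partial_tV=L_\eta S$. Hence
\begin{equation}
\partial_t\Psi(V)=-\sum_je^{-V_j}L_\eta S_j\le-c\,L_\eta(1/\Sigma).
\end{equation}
By \eqref{eq:omega-prop}, $0\le J_\eta(\Delta\omega+\omega)=(1+\eta)\Delta J_\eta\omega+\omega$, which implies $L_\eta\omega\ge0$. By the symmetry of $L_\eta$,
\[
\frac d{dt}\int\omega\,\Psi(V)\,dy\le-c\int\frac{L_\eta\omega}{\Sigma}\,dy\le0 .\qedhere
\]
\end{proof}

\subsection{Well-Posedness}\label{sec:wp}

\begin{theorem}\label{thm:wp}
For every $V_0\in L^\infty(\R^d;T_0)$ there is a unique solution $U$. For all $t\ge0$, $y_0\in\R^d$ and $1<p<\infty$,
\begin{equation}\label{eq:apriori}
\int_{B_1(y_0)}e^{\ell(y,t)}\,dy\le C,\qquad\|U(\cdot,t)\|_{W^{2,p}(B_1(y_0))}\le C_p(1+t).
\end{equation}
Solutions $U,U'$ with data $V_0,V_0'$ satisfy
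\begin{equation}\label{eq:stability}
\int\omega\,|U-U'|^2(\cdot,t)\,dy\le e^{Ct}\int\omega\,|V_0-V_0'|^2\,dy .
\end{equation}
\end{theorem}
\begin{proof}
Fix $T>0$ and let $(\cdot,\cdot)$ be the inner product of $\mc H=L^2(\R^d\times(0,T);\omega\,dy\,dt)$. For $Z$ with the regularity of Definition \ref{def:solution} and $Z(\cdot,0)=0$, integration by parts gives
\begin{equation}\label{eq:green}
(\Delta Z,\partial_tZ)=-\frac12\int\omega\,|\nabla Z(\cdot,T)|^2\,dy-\int_0^T\!\!\int\la\nabla\omega\cdot\nabla Z,\partial_tZ\ra\,dy\,dt .
\end{equation}

\textit{Uniqueness.} Let $Z=U-U'$ and $g=V_0-V_0'$. By \eqref{eq:coco}, $|\partial_tZ|^2\le\la g+Z+\Delta Z,\partial_tZ\ra$. Put $N(t)=\int\omega\,(|Z|^2+|\nabla Z|^2)\,dy$. Then \eqref{eq:green} and $|\nabla\omega|\le\omega$ yield
\[
\tfrac12N(T)+(\partial_tZ,\partial_tZ)\le\big(|g|+2|Z|+|\nabla Z|,\,|\partial_tZ|\big).
\]
By Young's inequality, $N(T)\le C\int_0^T\big(N(t)+\int\omega|g|^2dy\big)dt$. Gronwall's lemma gives \eqref{eq:stability}, and hence uniqueness.

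\textit{Compactness.} Lemma \ref{lem:entropy} gives the first bound of \eqref{eq:apriori} for $V^\eta$. By \eqref{eq:V-bounds}, the $L^p$ norm of $V^\eta(\cdot,t)$ on any unit ball is then at most $C_p(1+t)$. The function $\tilde U^\eta=J_\eta U^\eta$ satisfies
\begin{equation}\label{eq:Utilde}
0\le\partial_t\tilde U^\eta_j\le1,\qquad\Delta\tilde U^\eta=V^\eta-V_0-U^\eta,\qquad U^\eta=\tilde U^\eta-\eta\Delta\tilde U^\eta .
\end{equation}
Interior Calder\'on-Zygmund estimates give the second bound of \eqref{eq:apriori} for $\tilde U^\eta$. Take $p>d$. Along a sequence $\eta\to0$, the functions $\tilde U^\eta$ and $\nabla\tilde U^\eta$ converge locally uniformly in $(y,t)$ to some $U$ and to $\nabla U$, and they are uniformly bounded for $t\le T$.

Set $V=V_0+LU$. By \eqref{eq:Utilde}, $U^\eta\to U$ strongly in $\mc H$, and
\[
S^\eta\rightharpoonup\partial_tU,\qquad\partial_t\tilde U^\eta\rightharpoonup\partial_tU,\qquad V^\eta\rightharpoonup V\qquad\text{weakly in }\mc H .
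\]
Also $V^\eta(\cdot,t)\rightharpoonup V(\cdot,t)$ in $L^2_{\rm loc}$ for every $t$. Since $e^\ell$ is a convex function of $V$, both bounds of \eqref{eq:apriori} pass to the limit.

\textit{Identification of the limit.} By \eqref{eq:Utilde},
\[
(S^\eta,V^\eta)=(S^\eta,V_0+U^\eta)+(\partial_t\tilde U^\eta,\Delta\tilde U^\eta)-\frac\eta2\int\omega\,|\Delta\tilde U^\eta(\cdot,T)|^2\,dy .
\]
The last term tends to zero. The middle term tends to $(\partial_tU,\Delta U)$ by \eqref{eq:green}. Hence $(S^\eta,V^\eta)\to(\partial_tU,V)$. We conclude by Minty's argument \cite{Min62}. For $X\in\mc H$, the inequality $(S^\eta-\sigma(X),V^\eta-X)\ge0$ passes to the limit and gives $(\partial_tU-\sigma(X),V-X)\ge0$. Taking $X=V+hY$ with $Y\in\mc H$ and $h\to0^\pm$ yields $\partial_tU=\sigma(V)$.
\end{proof}

By uniqueness, periodic data give periodic solutions. So Theorem \ref{thm:wp} solves \eqref{eq:AF} on $\mc M$ for every $\alpha$. The solution is continuous and belongs locally to $W^{2,1}_p$ for all $p<\infty$. Covering by balls of radius $\veps$ shows that, in the variable $x$,
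\begin{equation}\label{eq:entropy-x}
\int_{B_1(x_0)}e^{\ell(x,t)}\,dx\le C\qquad\text{uniformly in }x_0,\ t\ge0\text{ and }\veps\le1 .
\end{equation}

\subsection{Limit States}\label{sec:limit}
The time average
\begin{equation}\label{eq:w}
w=U/t\in\Delta_c,\qquad t\,\partial_tw+w=S,
\end{equation}
determines the assignment flow through $W=\sigma(tw)$. Its limit points solve the variational inequality and the PDE of \cite[Sec.~4.4]{SS21}, here on the torus. The proof adapts a Lyapunov argument for potential games, cf.~\cite{HS02}.

\begin{proposition}\label{prop:limit}
For fixed $\alpha$, the family $\{w(\cdot,t)\}_{t\ge1}$ is relatively compact in $C^1(\mc M;\R^c)$. Every limit point $S_*$ for $t\to\infty$ belongs to $W^{2,p}$ for all $p<\infty$ and satisfies, a.e.~in $\mc M$,
\begin{equation}\label{eq:stationary}
\la LS_*,v-S_*\ra\le0\quad\text{for all }v\in\Delta_c,\qquad R_{S_*}(\Delta S_*+\alpha S_*)=0 .
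\end{equation}
\end{proposition}
\begin{proof}
Compactness and regularity follow from \eqref{eq:apriori}. Let $\tau=\log t$ and
\[
\mc G(w)=\int_{\mc M}\max_j(Lw)_j-\la Lw,w\ra\,dx\ge0 .
\]
We have $\la V,S\ra=\log\la\eins,e^V\ra+\la S,\log S\ra\ge\max_jV_j-\log c$ and $V=V_0+tLw$. Therefore
\[
\frac d{d\tau}\,\frac12\int_{\mc M}\la w,Lw\ra\,dx=\int_{\mc M}\la Lw,S-w\ra\,dx\ge\mc G(w)-(2M+\log c)e^{-\tau}.
\]
Since $\int\la w,Lw\ra\,dx\le1$, it follows that $\int_0^\infty\mc G(w)\,d\tau<\infty$.

Let $w\to S_*$ along $\tau_n\to\infty$. By integrability, there are $\tau_n'$ with $\tau_n'-\tau_n\to0$ along which $\mc G(w)\to0$. As $\partial_\tau w$ is bounded, $w\to S_*$ along $\tau_n'$ as well, uniformly and weakly in $H^2$. Lower semicontinuity gives $\mc G(S_*)=0$. Thus $(LS_*)_j$ is a maximal component of $LS_*$ wherever $S_{*,j}>0$, which implies \eqref{eq:stationary}.
\end{proof}

\begin{remark}
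The limit states are continuously differentiable, so they are integral only if they are constant. The discontinuous partitions anticipated in \cite{SS21} thus require the limit $\alpha\to\infty$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Sharp-Interface Limit}\label{sec:sharp}

From now on, $S_0\in C(\mc M;\mc S)$ is fixed and $\veps=\alpha^{-1/2}$ runs through an arbitrary sequence tending to zero. We write $U^\veps,V^\veps,S^\veps,W^\veps$ for the solution and set
\begin{equation}
t_\veps(s)=\exp(s\veps^{-3/2}),\qquad w^\veps(x,s)=\frac{U^\veps(x,t_\veps(s))}{t_\veps(s)},\qquad\delta_\veps=4\veps^{3/2}\log\frac1\veps .
\end{equation}
Then $\delta_\veps\to0$ and $t_\veps(s+\delta_\veps)=\veps^{-4}t_\veps(s)$. The region that carries label $j$ in the limit is the open set
\begin{equation}
G_j=\big\{(x,s)\in\mc M\times(0,\infty)\colon w_j^\veps\ge1-\veps^2\text{ on a fixed neighborhood of }(x,s)\text{ for all small }\veps\big\}.
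\end{equation}
On each compact subset of $G_j$, the bound $w_j^\veps\ge1-\veps^2$ holds for all small $\veps$.

Our goal is Theorem \ref{thm:main}. We first show that labelings form quickly (Section \ref{sec:formation}). Then we prove a comparison principle for a single label (Section \ref{sec:comparison}) and construct barriers (Section \ref{sec:fronts}). These tools show that the indicator function of $G_j$ is a supersolution of \eqref{eq:LS} (Section \ref{sec:convergence}).

\subsection{Formation of Labelings}\label{sec:formation}
A label that has been rare in a large ball stops accumulating weight in its interior.

\begin{lemma}\label{lem:clearing}
Let $\veps=1$. There is $t_*=t_*(c,M)\ge1$ with the following property. If $t_0\ge t_*$ and $U_k(\cdot,t_0)\le t_0/(4c)$ on $B_R(y_0)$, then
\begin{equation}
U_k(y,t)\le\frac{t_0}{2c}+t\Big(\frac t{t_0}\Big)^{12c}e^{d+|y-y_0|-R}\qquad\text{for }y\in B_R(y_0),\ t\ge t_0 .
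\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:S-upper}, $\partial_tU_k\le\Phi(LU_k,t)$ with $\Phi(r,t)=\min\{1,e^{M+r-t/c}\}$. The function $\Phi$ is nondecreasing and $1$-Lipschitz in $r$. Define
\[
\bar U=\frac{t_0}{4c}+n(t)+t\,h,\qquad n(t)=\int_{t_0}^te^{M+1-t'/(2c)}\,dt',\qquad h=\Big(\frac t{t_0}\Big)^{12c}e^{m(y-y_0)-R}.
\]
Choose $t_*\ge4c$ so large that $n\le1$ whenever $t_0\ge t_*$. We have $\partial_t\bar U=n'+(1+12c)h$.

Where $h\ge1/(12c)$, this gives $\partial_t\bar U\ge1$. Elsewhere, \eqref{eq:omega-prop} gives
\[
L\bar U\le\frac{t_0}{4c}+1+3th\le\frac t{2c}+1,
\]
so that $\Phi(L\bar U,t)\le n'$. In both cases $\partial_t\bar U\ge\Phi(L\bar U,t)$. Hence $z=U_k-\bar U$ satisfies $\partial_tz\le aLz$ with measurable $0\le a\le1$.

At time $t_0$ we have $z\le0$. On $\partial B_R(y_0)$ we have $h\ge1$, and thus $\bar U\ge t\ge U_k$. Lemma \ref{lem:MP} yields $U_k\le\bar U$. The claim follows from $n\le1\le t_0/(4c)$ and $m(y)\le d+|y|$.
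\end{proof}

\begin{lemma}\label{lem:improve}
Let $r>0$ and let $\veps$ be small, depending only on $r,c,d$. If $t_\veps(s)\ge t_*$ and $w_j^\veps(\cdot,s)\ge1-1/(4c)$ on $B_{2r}(x_0)$, then
\begin{equation}
w_j^\veps(\cdot,s+\delta_\veps)\ge1-\veps^2\qquad\text{on }\ol B_r(x_0).
\end{equation}
Consequently, if $s_0>0$ and $w_j^\veps\ge1-1/(4c)$ on a fixed neighborhood of $(x_0,s_0)$ for all small $\veps$, then $(x_0,s_0)\in G_j$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:clearing} to every $k\ne j$, with $R=2r/\veps$, $t_0=t_\veps(s)$ and $t=\veps^{-4}t_0$. On $\ol B_r(x_0)$ we get
\[
1-w_j^\veps(\cdot,s+\delta_\veps)\le\veps^4/2+c\,\veps^{-48c}e^{d-r/\veps}\le\veps^2 .
\]
For the second assertion, apply the first one to all $s$ near $s_0$.
\end{proof}

\begin{lemma}\label{lem:generation}
Suppose $S_{0,j}(x_0)>S_{0,k}(x_0)$ for all $k\ne j$. Then there are $r>0$ and times $s_\veps\ge\delta_\veps$ with $s_\veps\to0$, such that $w_j^\veps(\cdot,s_\veps)\ge1-\veps^2$ on $\ol B_r(x_0)$ for all small $\veps$.
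\end{lemma}
\begin{proof}
Let $U^0$ solve the ODE $\partial_tU^0=\sigma(V_0+U^0)$, $U^0(\cdot,0)=0$, pointwise in $x$. We claim that $U^\veps(\cdot,t)\to U^0(\cdot,t)$ uniformly for each fixed $t$. Take arbitrary points $x_\veps$ and put
\[
Z^\veps(y)=U^\veps(x_\veps+\veps y,t)-U^0(x_\veps,t).
\]
The function $U^0(x_\veps,\cdot)$ is the solution for the constant datum $V_0(x_\veps)$. So \eqref{eq:stability} and the uniform continuity of $V_0$ give $\int\omega|Z^\veps|^2dy\to0$. By \eqref{eq:apriori}, the $Z^\veps$ are uniformly Lipschitz. Hence $Z^\veps(0)\to0$, which proves the claim.

At $x_0$, consider the components of $V^0=V_0+U^0$. As long as $V_j^0$ is the largest one, the differences $v_k=V_j^0-V_k^0$, $k\neq j$, satisfy $\dot v_k\ge\frac1c(1-e^{-v_k})$. They are initially positive, so they increase to infinity. Thus $\sigma(V^0)\to e_j$ and $U^0(x_0,t)/t\to e_j$ as $t\to\infty$.

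Fix $t_0\ge t_*$ with $U_j^0(x_0,t_0)/t_0>1-1/(4c)$. By continuity and the claim, $U_j^\veps(\cdot,t_0)/t_0\ge1-1/(4c)$ on some ball $B_{2r}(x_0)$ for all small $\veps$. Lemma \ref{lem:improve} gives the assertion with $s_\veps=\veps^{3/2}\log t_0+\delta_\veps$.
\end{proof}

\subsection{A Comparison Principle for a Single Label}\label{sec:comparison}
Fix a label $j$. In the variables $(x,s)$, and with $t=t_\veps(s)$, set
\begin{equation}
u=2w_j^\veps-1\in[-1,1],\qquad\mc D=\veps^{3/2}\partial_s+1 .
\end{equation}
We drop the superscript $\veps$ on $U,V,S$. By \eqref{eq:w},
\begin{equation}\label{eq:Du}
\mc Du=2S_j-1\ge-1 .
\end{equation}
For $k\ne j$, the identity $\la\eins,V\ra=t$ gives $V_k\le t-V_j+c\ell$. Also $2V_j-t=2V_{0,j}+tLu$. Therefore
\begin{equation}\label{eq:one-vs-rest}
1-S_j\le\sum_{k\ne j}e^{V_k-V_j}\le c\,\exp\big(2M+c\ell-tLu\big).
\end{equation}
The other labels enter this inequality only through $\ell$, which \eqref{eq:entropy-x} controls uniformly in time. Up to small errors, $Lu>0$ thus forces $\mc Du=1$.

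\begin{lemma}\label{lem:comparison}
Let $\theta,T>0$, let $\veps$ be small depending on $\theta,T,c,d,M$, and put $\gamma=\theta\veps$. Let $Q=B\times(s_1,s_2)$, where $B$ is a ball of radius at most $1$ and $\delta_\veps\le s_1<s_2\le T$. Suppose that $\phi\in W^{2,1}_\infty(Q)$ satisfies $|\veps^2\Delta\phi|\le3$, and that one of the following conditions holds at almost every point of $Q$:
\begin{equation}\label{eq:AB}
\text{\rm(A)}\quad\mc D\phi\le-1-\gamma;\qquad\qquad\text{\rm(B)}\quad\mc D\phi\le1-\gamma\ \text{ and }\ L\phi\ge\gamma .
\end{equation}
If $\phi\le u$ on $\partial_pQ$, then $\phi\le u+\gamma/4$ in $Q$.
\end{lemma}
\begin{proof}
Suppose not, and put $z=\phi-u$. After decreasing $s_2$, we may assume that $\max_{\ol Q}z=\gamma/4$. In $Q$ we have $t\ge\veps^{-4}$. From $\veps^2\Delta U_j=V_j-V_{0,j}-U_j$ and \eqref{eq:V-bounds} we obtain $|\veps^2\Delta u|\le2+2(c\ell+M)/t\le3+\veps\ell$. Together with \eqref{eq:Du} and \eqref{eq:AB}, this gives
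\begin{equation}\label{eq:z-bounds}
|\veps^2\Delta z|\le6+\veps\ell,\qquad\mc Dz\le2\qquad\text{a.e.~in }Q .
\end{equation}
We split $Q$ into three sets,
\[
Q_0=\{\ell>1/\veps\},\qquad Q_1=\{\ell\le1/\veps,\ \mc Dz\le-\gamma/2\},\qquad Q_2=\{\ell\le1/\veps,\ \mc Dz>-\gamma/2\}.
\]

Consider a point of $Q_2$. By \eqref{eq:Du}, condition (A) would give $\mc Dz\le-\gamma$, so (B) holds. If $Lu\ge\gamma/2$, then the exponent in \eqref{eq:one-vs-rest} is at most $2M+c/\veps-\theta\veps^{-3}/2$. For small $\veps$ this gives $\mc Du\ge1-\gamma/2$, and hence $\mc Dz\le-\gamma/2$, which is impossible in $Q_2$. So $Lu<\gamma/2$, and thus $Lz>\gamma/2$. Since $z\le\gamma/4$, we conclude that
\begin{equation}\label{eq:Q2}
\veps^2\Delta z\ge\gamma/4\qquad\text{a.e.~in }Q_2 .
\end{equation}

Define $a=8/\gamma$ on $Q_2$ and $a=\gamma/14$ on $Q_0\cup Q_1$. By \eqref{eq:z-bounds} and \eqref{eq:Q2},
\[
\mc Dz-a\veps^2\Delta z\le\begin{cases}0&\text{a.e.~in }Q_1\cup Q_2,\\ \ell&\text{a.e.~in }Q_0 .\end{cases}
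\]
On $Q_0$ we have $\ell^{d+1}\le Ce^{\ell/2}\le Ce^{-1/(2\veps)}e^\ell$. So \eqref{eq:entropy-x} gives $\int_{Q_0}\ell^{d+1}\le CTe^{-1/(2\veps)}$. Divide the differential inequality by $\veps^{3/2}$ and apply Theorem \ref{thm:ABP} with $a_0=\theta\veps^{3/2}/14$. We obtain
\[
\frac{\theta\veps}4=\sup_Qz\le C\veps^{-3}\exp\Big(-\frac1{2(d+1)\veps}\Big),
\]
which is false for small $\veps$.
\end{proof}

\subsection{Moving Fronts}\label{sec:fronts}
The next lemma is the source of the law \eqref{eq:law}. It may help to describe the balance informally first. Inside a transition layer $Lu\approx0$, so $u$ is close to $\sin\xi$, where $\veps\xi$ is the distance to the interface. Curvature makes the moduli of the two extreme values of this profile differ by $\pi\veps|H|/2$. If the profile travels with speed $\nu$ in the variables $(\xi,\log t)$, then $\mc Du\approx\sin\xi+\nu\cos\xi$ has amplitude about $1+\nu^2/2$. But $|\mc Du|\le1$, and the two effects balance when $\nu^2=\pi\veps|H|$.

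\begin{lemma}\label{lem:profile}
Let $b,\kappa\in\R$ satisfy $\theta:=(\pi\kappa-b|b|)/16>0$, and put $\nu=b\sqrt\veps$. For all small $\veps$ there are a number $\xi_*$ and a nondecreasing, piecewise smooth function $q\in C^{1,1}(\R)$ with $|q'|,|q''|\le2$, such that:
\begin{enumerate}[(a)]
\item $q\le-1$ on $(-\infty,-2]$, and $q$ is constant on $[2,\infty)$ with value in $[1-C\veps,1-\theta\veps]$;
\item $q+\nu q'\le-1-\theta\veps$ on $(-\infty,\xi_*]$;
\item $q+\nu q'\le1-\theta\veps$ and $q''+\veps\kappa q'+q\ge\theta\veps$ a.e.~on $(\xi_*,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|\xi|\le\pi/2$ define
\[
q_0(\xi)=\sin\xi+\veps g(\xi),\qquad g(\xi)=\mu\sin\xi-\frac\kappa2(\xi\sin\xi+\cos\xi)+2\theta .
\]
We have $g(\pi/2)+g(-\pi/2)=4\theta-\pi\kappa/2=-4\theta-(b_+^2-b_-^2)/2$. So we can choose $\mu$ such that
\begin{equation}\label{eq:g-ends}
g(\pi/2)=-\tfrac12b_+^2-2\theta,\qquad g(-\pi/2)=\tfrac12b_-^2-2\theta .
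\end{equation}
Using $g''+g=2\theta-\kappa\cos\xi$, we compute
\begin{subequations}
\begin{align}
q_0'&=(1+\veps\mu-\veps\kappa\xi/2)\cos\xi\ge0,\label{eq:q1}\\
q_0''+\veps\kappa q_0'+q_0&=2\theta\veps+O(\veps^2),\label{eq:q2}\\
q_0+\nu q_0'&=\sin\xi+\nu\cos\xi+\veps g(\xi)+O(\veps^{3/2}).\label{eq:q3}
\end{align}
\end{subequations}
Let $\xi_*=-\pi/2+\arctan\nu_-$. Define $q=q_0$ on $[\xi_*,\pi/2]$. Extend it by the constant $q_0(\pi/2)$ to the right, and by its tangent line at $\xi_*$ to the left. By \eqref{eq:q1}, $q$ is nondecreasing and of class $C^{1,1}$.

(b) We have $\sin\xi_*+\nu\cos\xi_*=-(1+\nu_-^2)^{1/2}=-1-\veps b_-^2/2+O(\veps^2)$. By \eqref{eq:g-ends} and \eqref{eq:q3},
\[
(q+\nu q')(\xi_*)=-1-2\theta\veps+O(\veps^{3/2})\le-1-\theta\veps .
\]
On $(-\infty,\xi_*]$ the function $q+\nu q'$ is affine and nondecreasing, which gives (b).

(c) On $[-\pi/2,\pi/2]$ we have $\sin\xi+\nu\cos\xi\le(1+\nu_+^2)^{1/2}\le1+\veps b_+^2/2$. On a neighborhood of $\pi/2$ that does not depend on $\veps$, we have $g\le g(\pi/2)+\theta/2$. There, \eqref{eq:g-ends} and \eqref{eq:q3} give
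\[
q_0+\nu q_0'\le1-\tfrac32\theta\veps+O(\veps^{3/2})\le1-\theta\veps .
\]
Outside this neighborhood $\sin\xi$ is bounded away from $1$, so the same bound holds for small $\veps$. The second inequality of (c) follows from \eqref{eq:q2}. For $\xi>\pi/2$, both inequalities hold because $q=1-\veps(b_+^2/2+2\theta)$.

(a) The second statement was just shown. For $\xi\le-2\le\xi_*-|\nu|$ we have $q(\xi)\le q(\xi_*)-|\nu|q'(\xi_*)\le-1$, by (b).
\end{proof}

\begin{proposition}\label{prop:front}
Let $Q=B\times(s_1,s_2)$, where $B$ is a ball of radius at most $1$ and $s_1\ge0$. Let $\rho\in C(\ol Q)$ be smooth on $\{\rho\le\rho_0\}$ for some $\rho_0>0$, and suppose that on this set
\begin{equation}\label{eq:front}
|\nabla\rho|=1,\qquad\partial_s\rho\le b,\qquad\Delta\rho\ge\kappa,\qquad\text{with constants }b<f(\kappa).
\end{equation}
Let $s_\veps\ge\max\{s_1,\delta_\veps\}$ with $s_\veps\to s_1$, and put $Q_\veps=B\times(s_\veps,s_2)$. If
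\begin{equation}
w_j^\veps\ge1-\veps^2\qquad\text{on }\partial_pQ_\veps\cap\{\rho\ge-2\veps\}
\end{equation}
for all small $\veps$, then $Q\cap\{\rho>0\}\subset G_j$.
\end{proposition}
\begin{proof}
The condition $b<f(\kappa)$ is equivalent to $b|b|<\pi\kappa$. Take $q$ and $\theta$ from Lemma \ref{lem:profile} and set $\phi=q(\rho/\veps)$. This function is constant where $\rho\ge2\veps$, and (B) of \eqref{eq:AB} holds there. On $\{\rho\le\rho_0\}$, the inequality $q'\ge0$ and \eqref{eq:front} give, a.e.,
\[
\mc D\phi=q+\sqrt\veps\,(\partial_s\rho)\,q'\le q+\nu q',\qquad L\phi=q''+\veps(\Delta\rho)\,q'+q\ge q''+\veps\kappa q'+q .
\]
So (A) holds where $\rho\le\veps\xi_*$, and (B) holds elsewhere. Also $|\veps^2\Delta\phi|\le3$ for small $\veps$.

On $\partial_pQ_\veps$ we have $u\ge1-2\veps^2\ge\phi$ where $\rho\ge-2\veps$, and $u\ge-1\ge\phi$ elsewhere. Lemma \ref{lem:comparison} yields $u\ge1-C\veps$ on $Q_\veps\cap\{\rho\ge2\veps\}$. The claim follows from Lemma \ref{lem:improve}.
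\end{proof}

\begin{lemma}\label{lem:ball}
Let $0<r\le1$, $s_1\ge0$, and let $s_\veps\ge\max\{s_1,\delta_\veps\}$ with $s_\veps\to s_1$. If $w_j^\veps(\cdot,s_\veps)\ge1-\veps^2$ on $\ol B_r(x_0)$ for all small $\veps$, then
\begin{equation}
B_{r/2}(x_0)\times(s_1,s_2)\subset G_j,\qquad s_2=s_1+\frac{r^{3/2}}{8\sqrt{\pi d}} .
\end{equation}
\end{lemma}
\begin{proof}
Put $b=-\sqrt{4\pi d/r}$ and $\rho=\frac34r+b(s-s_1)-|x-x_0|$ on $B_r(x_0)\times(s_1,s_2)$. Note that $|b|(s_2-s_1)=r/4$. Where $\rho\le r/4$, we have $|x-x_0|\ge r/4$, and hence $\Delta\rho\ge\kappa:=-4(d-1)/r$. Moreover $b<f(\kappa)$, and $\rho\le-r/4$ on the lateral boundary. Now apply Proposition \ref{prop:front}.
\end{proof}

\subsection{Convergence}\label{sec:convergence}

\begin{proposition}\label{prop:super}
For every $N>0$, the function $\chi$ that equals $N$ on $G_j$ and $0$ elsewhere is a viscosity supersolution of \eqref{eq:LS}.
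\end{proposition}
\begin{proof}
Since $G_j$ is open, $\chi$ is lower semicontinuous. Let $\chi-\varphi$ have a local minimum at $P=(x_0,s_0)$, where $s_0>0$. If $P\in G_j$, then $\varphi$ has a local maximum at $P$, so $\partial_s\varphi=0=F(\nabla\varphi,D^2\varphi)$ there.

So let $P\notin G_j$, and normalize $\varphi(P)=0$. Then
\begin{equation}\label{eq:touch}
\{\varphi>0\}\subset G_j\qquad\text{near }P .
\end{equation}
We assume that $\partial_s\varphi<F(\nabla\varphi,D^2\varphi)$ at $P$ and derive the contradiction $P\in G_j$.

\textit{Case 1: $\nabla\varphi(P)\ne0$.} Let $\tilde\varphi=\varphi-|x-x_0|^4-(s-s_0)^2$. Near $P$, let $\rho(\cdot,s)$ be the signed distance to the hypersurface $\{\tilde\varphi(\cdot,s)=0\}$, with the sign of $\tilde\varphi$. This function is smooth near $P$. At $P$ it satisfies
\[
\partial_s\rho=\frac{\partial_s\varphi}{|\nabla\varphi|}<f\Big(\ddiv\frac{\nabla\varphi}{|\nabla\varphi|}\Big)=f(\Delta\rho).
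\]
Hence \eqref{eq:front} holds, with suitable constants, on the closure of a small cylinder $Q$ centered at $P$.

By \eqref{eq:touch}, the compact set $\partial_pQ\cap\{\rho\ge0\}$ lies in $G_j$. Since $G_j$ is open, so does $\partial_pQ\cap\{\rho\ge-2\eta\}$ for some $\eta>0$. Proposition \ref{prop:front}, applied to $\rho+\eta$ with $s_\veps=s_1$, gives $P\in G_j$.

\textit{Case 2: $\nabla\varphi(P)=0$.} Then $\partial_s\varphi(P)<0$. By Taylor's formula there is $\beta>0$ such that, for small $h>0$, we have $\varphi(\cdot,s_0-h)>0$ on $\ol B_r(x_0)$ with $r=\beta\sqrt h$. By \eqref{eq:touch}, Lemma \ref{lem:ball} applies with $s_\veps=s_1=s_0-h$. Since $r^{3/2}/h\to\infty$ as $h\to0$, it gives $P\in G_j$.
\end{proof}

We can now state the main result. Let $\psi_j$ be the solution of \eqref{eq:LS} with initial value
\begin{equation}\label{eq:psi0}
\psi_j(\cdot,0)=\log S_{0,j}-\max_{k\ne j}\log S_{0,k}.
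\end{equation}
The sets $A_j(s)=\{\psi_j(\cdot,s)>0\}$ form the generalized motion, by the law \eqref{eq:law}, of the region in which label $j$ is initially the most likely one.

\begin{theorem}\label{thm:main}
Let $c,d\ge2$ and $S_0\in C(\mc M;\mc S)$. Let $S^\alpha,W^\alpha$ be the solution of \eqref{eq:AF}, \eqref{eq:initial} given by Theorem \ref{thm:wp}. Then, for every label $j$ and as $\alpha\to\infty$:
\begin{enumerate}[(a)]
\item $W^\alpha\big(x,\exp(s\alpha^{3/4})\big)\to e_j$ locally uniformly on $\{(x,s)\colon s>0,\ x\in A_j(s)\}$;
\item $S^\alpha\big(\cdot,\exp(s\alpha^{3/4})\big)\to e_j$ in $L^1(A_j(s))$ for every $s>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $N>0$ with $N\ge\psi_j(\cdot,0)$. Extend the function $\chi$ of Proposition \ref{prop:super} to $s=0$ by $N$ on $A_j(0)$ and by $0$ elsewhere. By Lemmas \ref{lem:generation} and \ref{lem:ball}, every $x_0\in A_j(0)$ has a neighborhood $O$ with $O\times(0,s')\subset G_j$ for some $s'>0$. Thus $\chi$ is lower semicontinuous on $\mc M\times[0,\infty)$, and $\psi_j(\cdot,0)\le\chi(\cdot,0)$. Theorem \ref{thm:LS}(a) gives $\psi_j\le\chi$, that is,
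\begin{equation}\label{eq:inclusion}
\{\psi_j>0,\ s>0\}\subset G_j .
\end{equation}

(a) On a compact subset of $G_j$ we have $U_j^\veps-U_k^\veps\ge(1-2\veps^2)\,t_\veps(s)$ for $k\ne j$ and small $\veps$. Hence $W^\veps=\sigma(U^\veps)\to e_j$ uniformly there.

(b) Fix $s>0$, $k\ne j$ and $0\le\zeta\in C_c^\infty(A_j(s))$, and put $t=t_\veps(s)$. By \eqref{eq:inclusion},
\[
\frac1t\int\zeta\,V_k^\veps(\cdot,t)\,dx=\frac1t\int\zeta\,V_{0,k}\,dx+\int w_k^\veps(\cdot,s)\,L\zeta\,dx\longrightarrow0 .
\]
By \eqref{eq:entropy-x}, $(V_k^\veps)_-$ is bounded in $L^1(\mc M)$. Therefore $t^{-1}\int\zeta\,(V_k^\veps)_+\,dx\to0$, and the measure of $\{\zeta\ge1,\ V_k^\veps\ge t/(2c)\}$ tends to zero. On the rest of $\{\zeta\ge1\}$, \eqref{eq:S-upper} gives $S_k^\veps\le e^{-t/(2c)}$. Since $\zeta$ is arbitrary and $0\le S_k^\veps\le1$, assertion (b) follows.

The sequence $\veps\to0$ was arbitrary, so the convergence holds for the whole family.
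\end{proof}

\subsection{The Limit Labeling}
Let $\Gamma\subset\mc M$ be the initial \textit{decision boundary}, that is, the set where the largest component of $S_0$ is not unique. We call $S_0$ \textit{junction-free} if at no point three components are maximal. This is automatic for $c=2$.

\begin{corollary}\label{cor:generic}
\begin{enumerate}[(a)]
\item The sets $\{\psi_j>0\}$ partition the complement of the level-set evolution $\Gamma^*$. If $\Gamma^*$ is a null set, then $W^\alpha$ and $S^\alpha$, at the times \eqref{eq:time}, converge in $L^1(\mc M\times(0,T))$ for every $T$ to the labeling that equals $e_j$ on $\{\psi_j>0\}$.
\item Let $S_0$ be junction-free. Then for almost every $\lambda$ in a neighborhood of $0\in\R^c$, the set $\Gamma^*$ belonging to the datum $\sigma(V_0+\lambda)$ is a null set.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) For $k\ne j$ we have $\psi_j\le-\psi_k$ initially, and hence for all times. So for $\eta>0$ the solutions $(\psi_j-\eta)_+$ have disjoint closed supports, and their sum is a solution. Letting $\eta\to0$ shows that $\sum_j(\psi_j)_+$ is a solution. Its initial zero set is $\Gamma$, so its zero set is $\Gamma^*$. The convergence follows from Theorem \ref{thm:main}.

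(b) Disjoint nonempty closed sets satisfy $(K_1\cup K_2)^*=K_1^*\cup K_2^*$. To see this, take a solution $\psi$ whose initial value equals $0$ exactly on $K_1$ and $1$ exactly on $K_2$, and consider the solution $\psi(1-\psi)$.

For junction-free data, the sets $\Gamma_{jk}$ on which both $j$ and $k$ are maximal are pairwise disjoint, and $\{\psi_j(\cdot,0)=0\}=\bigcup_{k\ne j}\Gamma_{jk}$. Therefore
\begin{equation}\label{eq:Gamma-union}
\Gamma^*=\bigcup_{j<k}\Gamma_{jk}^*=\bigcup_j\{\psi_j=0\}.
\end{equation}
The datum $\sigma(V_0+\lambda)$ is junction-free for small $\lambda$. By comparison, the corresponding solutions $\psi_j^\lambda$ depend continuously on $\lambda$, and $\psi_j^{\lambda+he_j}=\psi_j^\lambda+h$. So for fixed $(x,s)$, the set $\{\lambda\colon\psi_j^\lambda(x,s)=0\}$ is null. By Fubini's theorem, $\{\psi_j^\lambda=0\}$ is null for almost every $\lambda$. Now use \eqref{eq:Gamma-union}.
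\end{proof}

The next statement is local, so it applies to data with junctions as well.

\begin{corollary}\label{cor:smooth}
Let $O\subset\mc M\times(0,\infty)$ be open, and let $\rho\in C^\infty(O)$ be the signed distance to a moving hypersurface. Suppose that, along some sequence $\veps\to0$, the averages $w^\veps$ converge locally uniformly to $e_j$ on $\{\rho>0\}$ and to $e_k\ne e_j$ on $\{\rho<0\}$. Then the hypersurface moves by \eqref{eq:law}.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:improve}, $\{\rho>0\}\subset G_j$ and $\{\rho<0\}\subset G_k$. These open sets are disjoint, so neither $G_j$ nor $G_k$ meets $\{\rho=0\}$. Apply Proposition \ref{prop:super} to $G_j$ with the test function $\rho$, and to $G_k$ with $-\rho$. This gives $\partial_s\rho=f(\Delta\rho)$ on $\{\rho=0\}$.
\end{proof}

Finally, we compute the lifetime of a round object.

\begin{corollary}\label{cor:ball}
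Suppose $A_2(0)=B_r(x_0)$ with $r<1/2$, and $A_1(0)=\mc M\setminus\ol B_r(x_0)$. Let $T_\alpha$ be the infimum of all times after which $W_1^\alpha$ remains the strictly largest component of $W^\alpha$ everywhere on $\mc M$. Then
\begin{equation}
\lim_{\alpha\to\infty}\frac{\log T_\alpha}{\alpha^{3/4}}=s_*:=\frac{2\,r^{3/2}}{3\sqrt{\pi(d-1)}} .
\end{equation}
For all large $\alpha$, $W^\alpha(\cdot,t)\to e_1$ uniformly as $t\to\infty$.
\end{corollary}
\begin{proof}
The function $\frac23|x-x_0|^{3/2}+\sqrt{\pi(d-1)}\,s$ solves \eqref{eq:LS} classically for $x\ne x_0$. At $x_0$ it cannot be touched from above by a smooth function, and every test function from below has $\nabla\varphi=0$ and $\partial_s\varphi>0$. So it is a viscosity solution. Truncating it at the level $\frac23R^{3/2}$, with $r<R<1/2$, gives a solution on $\mc M$. By Theorem \ref{thm:LS}(c), $x_0\in A_2(s)$ for $s<s_*$, and $A_1(s)=\mc M$ for $s>s_*$.

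For $0<s<s_*$, Theorem \ref{thm:main}(a) gives $T_\alpha\ge t_\veps(s)$ for large $\alpha$. For $s>s_*$ and $t_0=t_\veps(s)$, \eqref{eq:inclusion} gives $U_k^\veps(\cdot,t_0)\le t_0/(4c)$ everywhere, for all $k\ne1$ and large $\alpha$. Lemma \ref{lem:clearing} with $R\to\infty$ then yields $U_k^\veps\le t_0/(2c)$ and $U_1^\veps\ge t-t_0/2$ for all $t\ge t_0$. Hence $T_\alpha\le t_\veps(s)$, and $W^\alpha\to e_1$ as $t\to\infty$.
\end{proof}

\begin{remark}[Comments]$\text{ }$
\begin{enumerate}[(1)]
\item Multiplying the right-hand sides of \eqref{eq:AF} by a power of $\alpha$ shifts $s$ by $o(1)$. So the limit labeling does not depend on how the gradient flow is normalized.
\item For two labels, the constrained Euclidean gradient flow of $E_\alpha/(2\alpha)$ moves interfaces by $v_n=-H$ on the time scale $\alpha$ \cite{CE94,NV95}. The square root and the exponential time scale are therefore effects of the Fisher-Rao metric alone. A Euclidean descent method for \eqref{eq:E}, such as the proximal scheme of \cite{SS21}, cannot be expected to reproduce the interface motion of \eqref{eq:AF}.
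\item In contrast to the stable labelings on graphs \cite{ZZS22}, the disc of Corollary \ref{cor:ball} is only metastable. Its lifetime is so long, however, that a numerical run would show an apparently stationary partition.
\end{enumerate}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
The continuous-domain assignment flow has a unique global solution for any number of labels. For large $\alpha$, it first rounds the data pointwise to a partition. Afterwards it regularizes this partition by the law $v_n=-\sgn(H)\sqrt{\pi|H|}$, with $\alpha^{-3/4}\log t$ as time variable. The two processes that the flow combines, decision and regularization, thus separate in the limit. The data determine the initial partition, and only its geometry matters thereafter.

\vspace{0.25cm}
Three questions remain open.
\begin{itemize}
\item \textit{Junctions.} Where three labels meet, $\Gamma^*$ may have interior points, and Theorem \ref{thm:main} does not say which label is selected there. We expect angles of $120^\circ$. This cannot follow from barriers for one label at a time. Varifold methods as in \cite{LT26} may be needed, adapted to the dissipation $\int|v_n|^3$ of the law \eqref{eq:law}.
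\item \textit{Regularity.} We control $\ell$ only in an exponentially integrable sense. We do not know whether smooth data always give smooth solutions when $c\ge3$. Nor do we know whether the limit point in Proposition \ref{prop:limit} is unique.
\item \textit{Boundary data and learned weights.} We have treated the flat periodic setting. It would be useful to include the Dirichlet conditions of \cite{SS21} and the learned domain metrics of \cite{CBP24}. In the latter case, our result suggests that learning a labeling amounts to choosing a metric in which its interfaces are stable minimal surfaces.
\end{itemize}

\end{document}
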